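\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A back-substitution approach to the Multiplicative Ergodic Theorem on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blumenthal's volume growth form of the Multiplicative Ergodic Theorem, for non-injective cocycles on an arbitrary Banach space. A Borel--Cantelli argument produces one fixed flag along which volumes grow at the maximal rate. The slow subspaces are then obtained from this flag by summing scalar geometric series.
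\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}

This paper gives an elementary proof of the Multiplicative Ergodic Theorem (MET) on Banach spaces in the form established by Blumenthal \cite{B}, in which sums of Lyapunov exponents appear as growth rates of finite dimensional volumes.

The MET for matrices is due to Oseledets \cite{O}. Raghunathan \cite{Ra} and Ruelle \cite{R1} derived it from the subadditive ergodic theorem together with a deterministic statement about a single product of matrices, and Ruelle carried this method over to Hilbert spaces \cite{R2}. Banach space versions were proved by Ma\~n\'e \cite{M}, Thieullen \cite{T}, and Lian and Lu \cite{LL}.

Shorter proofs came from the study of volumes. Blumenthal \cite{B} and, independently, Gonz\'alez-Tokman and Quas \cite{GQ} construct an approximate slow subspace at each time $n$ and prove that these subspaces converge in the Grassmannian. They then restrict the cocycle to the limit, identify the exponents of the restriction, and repeat. For an invertible base and a separable space, Lee \cite{Lee} gave a simplified construction of the fast subspaces, again as Grassmannian limits and one exponent at a time. Recently Zaidan \cite{Z} removed the repeated restriction and obtained effective estimates. His proof uses the Banach space singular value splitting of \cite{BM} and quantitative convergence and gap estimates for the approximate slow subspaces.

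Here no approximating subspaces are followed in time. For the iterates $T^n$ of the cocycle along a typical trajectory, the argument has two steps.

\begin{enumerate}
\item We choose vectors $e_1,e_2,\dots$, \emph{independent of $n$}, so that for all large $n$ the distance from $T^ne_j$ to the span of $T^ne_1,\dots,T^ne_{j-1}$ is as large as possible, up to a factor $n^4$. A random series does this. These distances grow at exactly the Lyapunov exponents.
\item At a gap after the $q$-th exponent, every vector is therefore slow modulo $e_1,\dots,e_q$. We make it slow outright by subtracting a multiple of $e_q$, then of $e_{q-1}$, and so on, as in the solution of a triangular system. Each coefficient is the limit of a geometrically convergent sequence of real numbers.
\end{enumerate}

Each gap is handled directly, with no reference to the others. We need neither the geometry of the Grassmannian, nor John's theorem, nor complements with uniformly bounded projections, nor estimates on angles between iterated subspaces, nor the exponents of a restricted cocycle. Beyond basic measure theory, the only results quoted are the Hahn--Banach theorem and the ergodic theorems of Birkhoff and Kingman. We do not recover the effective bounds of \cite{Z}, or the splittings obtained in \cite{GQ, Lee, Z} for an invertible base; these are not part of the theorem of \cite{B}.

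Several ingredients are borrowed. Lemma \ref{lem:plank}, behind the first step, is a weak form of a consequence of Ball's plank theorem \cite{Ball} that was used by M\"uller and Vr\v{s}ovsk\'y \cite{MV} to find large orbits of operators. Its proof is close to an argument of Noethen \cite{N}, who constructs common complements in Hilbert space with applications of the MET in mind. That generic frames realize the exponents is a familiar \emph{consequence} of the MET \cite{BGGS}. Triangular systems go back to Lyapunov and Perron and underlie \cite{O}, and series like those of the second step occur in \cite{W} and \cite[Chapter 4]{V}. Products of distances serve as volumes in \cite{LL, GQ, B}, and Section \ref{sec:det} consists of variants of estimates in \cite{GQ, B}. The covering argument for the limit of the exponents and the use of sublevel sets in the Appendix follow \cite{B}. Our contribution is to construct the flag \emph{before} the filtration, and to deduce the theorem from it.

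In the remainder of this section we state the theorem and fix notation. Section 2 treats volumes and constructs the flag. Section 3 proves the MET, apart from the measurability clause, which is proved in the Appendix.

\subsection{Statement of Results}

\subsubsection{Volumes and Determinants}

Let $(\Bc,|\cdot|)$ be an infinite dimensional real Banach space with closed unit ball $B_1$, and let $L(\Bc)$ be the space of bounded operators with the operator norm $|\cdot|$. On a subspace $E$ of dimension $q$, $1\le q<\infty$, let $m_E$ be the Haar measure with $m_E(B_1\cap E)=\omega_q$, the volume of the Euclidean unit ball of $\R^q$. For $A\in L(\Bc)$, put
\[
\det(A|E)=\frac{m_{AE}(A(B_1\cap E))}{m_E(B_1\cap E)}
\]
if $A$ is injective on $E$, and $\det(A|E)=0$ if not. By uniqueness of Haar measure, the same ratio results from any other Borel subset of $E$ of finite positive measure. Set
\[
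V_q(A)=\sup\{\det(A|E):\dim E=q\},\qquad V_0(A)=1 .
\]
The measure of noncompactness $|A|_\alpha$ is the infimum of those $r>0$ for which finitely many balls of radius $r$ cover $AB_1$.

\subsubsection{Statement of the MET}

Call a map into a metric space \emph{uniformly measurable} if it is a pointwise limit of finite-valued measurable maps. Let $f$ be an ergodic measure preserving transformation of a probability space $(X,\Fc,\mu)$, not necessarily invertible. Given $T:X\to L(\Bc)$, write $T^n_x=T_{f^{n-1}x}\cdots T_x$ and, for $\lambda\in[-\infty,\infty)$,
\[
F_\lambda(x)=\Big\{v\in\Bc:\limsup_{n\to\infty}\frac1n\log|T^n_xv|\le\lambda\Big\}.
\]
Given $l_1,l_2,\ldots\in[-\infty,\infty)$, we put $l_0=0$ and
\begin{equation}\label{eq:K}
K_q=l_q-l_{q-1}\ \text{ if } l_{q-1}>-\infty,\qquad K_q=-\infty\ \text{ otherwise.}
\end{equation}

\begin{thm}[{\cite[Theorem 1.3]{B}}]\label{thm:MET}
Suppose that $T:X\to L(\Bc)$ is uniformly measurable and that $\int\log^+|T_x|\,d\mu(x)<\infty$. There is a set $\Gamma\in\Fc$ with $\mu(\Gamma)=1$ and $f\Gamma\subset\Gamma$ on which the following hold.
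\begin{enumerate}
\item The limits
\[
l_q=\lim_{n\to\infty}\frac1n\log V_q(T^n_x)\quad(q\ge1),\qquad
l_\alpha=\lim_{n\to\infty}\frac1n\log|T^n_x|_\alpha
\]
exist in $[-\infty,\infty)$ and do not depend on $x\in\Gamma$.
\item The sequence $K_q$ is nonincreasing and tends to $l_\alpha$. Let $\lambda_1>\lambda_2>\cdots$ be its distinct values and $m_1,m_2,\dots$ their multiplicities, so that $m_i<\infty$ whenever $\lambda_i>l_\alpha$. Let $x\in\Gamma$.
\begin{enumerate}
\item Each $F_{\lambda_i}(x)$ is a closed subspace of codimension $m_1+\dots+m_{i-1}$.
\item If $\lambda_i>\lambda_{i+1}$ are consecutive values and $v\in F_{\lambda_i}(x)\setminus F_{\lambda_{i+1}}(x)$, then
\[
\lim_{n\to\infty}\frac1n\log|T^n_xv|=\lambda_i .
\]
\item If $\lambda_i>\lambda_{i+1}$ are consecutive values and $E$ is any complement to $F_{\lambda_{i+1}}(x)$, then
\[
\lim_{n\to\infty}\frac1n\log\det(T^n_x|E)=m_1\lambda_1+\dots+m_i\lambda_i .
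\]
\end{enumerate}
\item Each map $x\mapsto B_1\cap F_{\lambda_i}(x)$ is uniformly measurable from $\Gamma$ to the space of nonempty closed bounded subsets of $\Bc$ with the Hausdorff metric $d_H$.
\end{enumerate}
\end{thm}

\begin{rmk}
Neither separability of $\Bc$ nor injectivity of $T_x$ is assumed, and $\lambda_{i+1}$ may equal $l_\alpha$, even when $l_\alpha=-\infty$. Item (3) is the precise form of measurability given in Appendix B of \cite{B}. In (2c), the arXiv statement of the theorem in \cite{B} has $F_{\lambda_i}$ in place of $F_{\lambda_{i+1}}$. This is a misprint, as a count of dimensions shows, and our indexing is the one proved in \cite[\S3.2.4]{B}.
\end{rmk}

\subsection{Notation}

\begin{enumerate}
\item Angle brackets denote linear span, and $\log0=-\infty$.
\item We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the dimension $q$ at hand, and $a\approx b$ if $a\lesssim b\lesssim a$.
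\item All seminorms $p$ on $\Bc$ are assumed bounded, that is, $\|p\|:=\sup_{B_1}p<\infty$. For a subspace $F$ we put $\|p|_F\|=\sup_{B_1\cap F}p$.
\item For a finite dimensional subspace $E$, the \emph{quotient seminorm} on $\Bc$ is
\[
(p/E)(v)=\min_{u\in E}p(v-u).
\]
The minimum is attained because $\dim E<\infty$. Note that $(p/E)/E'=p/(E+E')$.
\item For a nonnegative sequence, $\chi(a_n)=\limsup_n\frac1n\log a_n$. For sequences with $\chi<\infty$ we have $\chi(a_n+b_n)\le\max\{\chi(a_n),\chi(b_n)\}$ and $\chi(a_nb_n)\le\chi(a_n)+\chi(b_n)$. Comparison with a geometric series gives
\begin{equation}\label{eq:tail}
\chi\Big(\sum_{k\ge n}b_k\Big)\le\chi(b_n)\qquad\text{whenever }\chi(b_n)<0 .
\end{equation}
\end{enumerate}

\section{Induced Volumes and Quotient Seminorms}

The determinants of an operator $A$ depend only on the seminorm $v\mapsto|Av|$. We work with seminorms because they can be divided by a subspace without changing the underlying space.

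\subsection{Determinants of Seminorms}\label{sec:det}

For a seminorm $p$ and a $q$-dimensional subspace $E$, define
\[
\det(p|E)=\frac{\omega_q}{m_E\{v\in E:p(v)\le1\}},\qquad V_q(p)=\sup_{\dim E=q}\det(p|E),\qquad V_0(p)=1,
\]
where $\omega_q/\infty=0$. For $p=|A\,\cdot\,|$ these are $\det(A|E)$ and $V_q(A)$. Indeed, if $A$ is injective on $E$ it maps the set in the denominator onto the unit ball of $AE$, and otherwise that set has infinite measure. By scaling,
\begin{equation}\label{eq:mono}
p\le cp'\text{ on }E\quad\Longrightarrow\quad\det(p|E)\le c^q\det(p'|E).
\end{equation}
In particular $V_q(p)\le\|p\|^q$. For $v_1,\dots,v_q\in\Bc$, put
\[
\vol_p(v_1,\dots,v_q)=\prod_{j=1}^q\big(p/\langle v_1,\dots,v_{j-1}\rangle\big)(v_j),
\]
and omit the subscript when $p=|\cdot|$.

\begin{lem}\label{lem:det}
If $v_1,\dots,v_q$ is a basis of $E$, then
\[
\det(p|E)\approx\frac{\vol_p(v_1,\dots,v_q)}{\vol(v_1,\dots,v_q)} .
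\]
\end{lem}

\begin{proof}
Both sides vanish unless $p$ is a norm on $E$, so assume that it is. Identify $E$ with $\R^q$ by means of the basis. Let $D=\{v\in E:p(v)\le1\}$, and let $h_j$ be the $j$-th factor of $\vol_p(v_1,\dots,v_q)$. Since $\det(p|E)=\Leb(B_1\cap E)/\Leb(D)$, it is enough to prove
\[
2^q/q!\le h_1\cdots h_q\,\Leb(D)\le2^q
\]
and to apply this both to $p$ and to $|\cdot|$.

Two points of $D$ that agree in the coordinates after the $j$-th differ by at most $2/h_j$ in the $j$-th. Fubini's theorem gives the upper bound. For the lower bound, subtract from each $v_j$ a $p$-nearest point of the span of its predecessors. This changes neither the $h_j$ nor $\Leb$, and makes $p(v_j)=h_j$. Now $D$ contains $\{\sum c_jv_j:\sum|c_j|h_j\le1\}$, which has measure $2^q/(q!\,h_1\cdots h_q)$.
\end{proof}

Since $\vol\le1$ on vectors of $B_1$, and $\vol_p$ vanishes on dependent vectors, it follows that
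\begin{equation}\label{eq:lower}
\vol_p(v_1,\dots,v_q)\lesssim V_q(p)\qquad\text{for all }v_1,\dots,v_q\in B_1 .
\end{equation}
Call a basis $v_1,\dots,v_q$ of $E$ \emph{reduced} if $|v_j|=1$ and $v_j$ is at distance $1$ from $\langle v_1,\dots,v_{j-1}\rangle$ for every $j$. By subtracting nearest points and rescaling, any basis can be made reduced without changing the spaces $\langle v_1,\dots,v_j\rangle$. For a reduced basis, Lemma \ref{lem:det} reads
\begin{equation}\label{eq:reduced}
\det(p|E)\approx\vol_p(v_1,\dots,v_q)\le p(v_1)\cdots p(v_q).
\end{equation}

\begin{cor}\label{cor:min}
If $\dim E=q$ and $u\in E$ is a unit vector, then $\det(p|E)\lesssim p(u)\,V_{q-1}(p)$.
\end{cor}

\begin{proof}
Take a reduced basis $u,v_2,\dots,v_q$. Then $\det(p|E)\lesssim p(u)\vol_p(v_2,\dots,v_q)$ by \eqref{eq:reduced}, and \eqref{eq:lower} applies to the last factor.
\end{proof}

The next lemma bounds $V_q(p)$ from above in terms of an \emph{arbitrary} flag.

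\begin{lem}\label{lem:upper}
Let $e_1,\dots,e_{q-1}\in\Bc$, and put $p^0=p$ and $p^j=p/\langle e_1,\dots,e_j\rangle$. Then
\[
V_q(p)\lesssim\|p^0\|\,\|p^1\|\cdots\|p^{q-1}\| .
\]
\end{lem}

\begin{proof}
For $1\le j<q$, the Hahn--Banach theorem gives a linear functional $\phi_j$ with $|\phi_j|\le p^{j-1}$ and $\phi_j(e_j)=p^{j-1}(e_j)$. If $\phi_j(v)=0$, then for all $t\in\R$,
\[
p^{j-1}(te_j)=|\phi_j(v-te_j)|\le p^{j-1}(v-te_j),\qquad\text{so}\qquad p^{j-1}(v)\le2p^{j-1}(v-te_j).
\]
Thus $p^{j-1}\le2p^j$ on $\ker\phi_j$, and $p\le2^jp^j$ on $G_j=\ker\phi_1\cap\dots\cap\ker\phi_j$, where $G_0=\Bc$.

Let $\dim E=q$. The spaces $E\cap G_{q-i}$ increase with $i$ and have dimension at least $i$, so $E$ has a reduced basis with $v_i\in G_{q-i}$ for $1\le i\le q$. Then $p(v_i)\le2^{q-i}\|p^{q-i}\|$, and \eqref{eq:reduced} finishes the proof.
\end{proof}

\subsection{A Flag of Maximal Growth}

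The first lemma is the only place where the completeness of $\Bc$ is needed.

\begin{lem}\label{lem:plank}
For any sequence of seminorms $(p_n)_{n\ge1}$ there is $e\in B_1$ such that $p_n(e)\ge n^{-4}\|p_n\|$ for all large $n$.
\end{lem}

\begin{proof}
Choose $u_n\in B_1$ with $p_n(u_n)\ge\frac12\|p_n\|$. Let $t_1,t_2,\dots$ be independent and uniformly distributed on $[0,\frac12]$, and put
\[
e=\sum_{k\ge1}t_kk^{-2}u_k\in B_1 .
\]
Fix $n$ and all $t_k$ with $k\ne n$. If $p_n(e)<n^{-4}\|p_n\|$ holds for two values $t,t'$ of $t_n$, then
\[
|t-t'|\,n^{-2}p_n(u_n)<2n^{-4}\|p_n\|,\qquad\text{so}\qquad|t-t'|<4n^{-2}.
\]
Hence the event $p_n(e)<n^{-4}\|p_n\|$ has probability at most $8n^{-2}$. By the Borel--Cantelli lemma, almost surely only finitely many of these events occur.
\end{proof}

\begin{prop}\label{prop:flag}
Let $(p_n)$ be seminorms such that $l_q=\lim_n\frac1n\log V_q(p_n)$ exists in $[-\infty,\infty)$ for every $q$, and define $K_q$ by \eqref{eq:K}. There are $e_1,e_2,\ldots\in B_1$ such that, with $p_n^j=p_n/\langle e_1,\dots,e_j\rangle$,
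\begin{equation}\label{eq:flag}
\lim_{n\to\infty}\frac1n\log p_n^{j-1}(e_j)=\lim_{n\to\infty}\frac1n\log\|p_n^{j-1}\|=K_j\qquad(j\ge1).
\end{equation}
Moreover, $K_1\ge K_2\ge\cdots$ and $l_q=K_1+\dots+K_q$.
\end{prop}

\begin{proof}
Having chosen $e_1,\dots,e_{j-1}$, obtain $e_j$ by applying Lemma \ref{lem:plank} to $(p_n^{j-1})_n$. For fixed $q$ and all large $n$, \eqref{eq:lower} and Lemma \ref{lem:upper} give
\[
n^{-4q}\prod_{j=1}^q\|p_n^{j-1}\|\le\vol_{p_n}(e_1,\dots,e_q)\lesssim V_q(p_n)\lesssim\prod_{j=1}^q\|p_n^{j-1}\| .
\]
Therefore $\frac1n\sum_{j\le q}\log\|p_n^{j-1}\|\to l_q$. Subtracting consecutive relations shows that $\frac1n\log\|p_n^{j-1}\|\to K_j$ as long as $l_{j-1}$ is finite. Since $\|p_n^{j-1}\|$ is nonincreasing in $j$, these limits are nonincreasing, and once one of them equals $-\infty$ so do all later ones. This gives the second limit in \eqref{eq:flag} for every $j$, as well as the last assertion. The first limit follows from the choice of $e_j$.
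\end{proof}

\subsection{Measurability and Noncompactness}

Both $V_q$ and $|\cdot|_\alpha$ are submultiplicative on $L(\Bc)$. For $V_q$, this holds because $\det(A'A|E)=\det(A'|AE)\det(A|E)$ when $A$ is injective on $E$. For $|\cdot|_\alpha$, cover $AB_1$ by finitely many balls and then cover the image of each ball under $A'$.

\begin{lem}\label{lem:op}
The functions $V_q$ and $|\cdot|_\alpha$ are Borel on $L(\Bc)$. For $A\in L(\Bc)$, $p=|A\,\cdot\,|$, and any finite dimensional subspace $E$,
\begin{equation}\label{eq:alpha}
|A|_\alpha\le\|p/E\|\qquad\text{and}\qquad\limsup_{q\to\infty}\frac1q\log V_q(A)\le\log(2|A|_\alpha).
\end{equation}
\end{lem}

\begin{proof}
The function $|\cdot|_\alpha$ is $1$-Lipschitz. If $A$ is injective on $E$ and $\epsilon>0$, then $|Av|\le(1+\epsilon)|A'v|$ on $E$ for all $A'$ close to $A$. By \eqref{eq:mono}, $\det(\cdot|E)$ is lower semicontinuous at $A$. At any other $A$ it takes its least value $0$. So $V_q$ is a supremum of lower semicontinuous functions, hence lower semicontinuous, hence Borel.

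Every point of $AB_1$ is within $\|p/E\|$ of a bounded, and so totally bounded, subset of $AE$. This is the first inequality. For the second, cover $AB_1$ by $N$ balls of radius $r>|A|_\alpha$. If $A$ is injective on a $q$-dimensional subspace $W$, then after recentering, $A(B_1\cap W)$ is covered by at most $N$ balls of $AW$ of radius $2r$. Thus $V_q(A)\le N(2r)^q$ for every $q$.
\end{proof}

\section{Lyapunov Exponents and Slow Subspaces}

\subsection{The Exponents of $T$}

We use Kingman's theorem in the following form \cite[\S1.5]{Kr}. If $g_n:X\to[-\infty,\infty)$ are measurable, $g_1^+$ is integrable, and $g_{n+k}\le g_n+g_k\circ f^n$, then almost everywhere
\[
\lim_{n\to\infty}\frac1ng_n=\lim_{n\to\infty}\frac1n\int g_n\,d\mu=\inf_n\frac1n\int g_n\,d\mu .
\]

The map $x\mapsto T^n_x$ is uniformly measurable, as one sees by multiplying finite-valued approximations, and so it is Borel measurable. By Lemma \ref{lem:op} and submultiplicativity, Kingman's theorem applies to $\log V_q(T^n_x)$ and to $\log|T^n_x|_\alpha$. Call the constant limits $l_q$ and $l_\alpha$. Birkhoff's theorem gives
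\begin{equation}\label{eq:tempered}
\lim_{n\to\infty}\frac1n\log^+|T_{f^nx}|=0
\end{equation}
almost everywhere. Let $\Gamma_0$ be the set where all these limits hold, and put $\Gamma=\bigcap_{k\ge0}f^{-k}\Gamma_0$. (If $f$ is invertible, intersect over all integers $k$ to get $f\Gamma=\Gamma$.) This proves item (1) of Theorem \ref{thm:MET}.

\begin{lem}\label{lem:limit}
The sequence $K_q$ is nonincreasing and tends to $l_\alpha$.
\end{lem}

\begin{proof}
Fix $x\in\Gamma$ and apply Proposition \ref{prop:flag} to $p_n=|T^n_x\,\cdot\,|$. It shows that $K_q$ decreases to some $K_\infty\le l_q/q$. By \eqref{eq:alpha} we have $|T^n_x|_\alpha\le\|p_n^{q-1}\|$, so $l_\alpha\le K_q$ for every $q$.

Conversely, fix $n$. The functions $\frac1q\log V_q(T^n_x)$ are bounded above by the integrable function $\log^+|T^n_x|$. Kingman's formula for $l_q$, Fatou's lemma and \eqref{eq:alpha} give
\[
K_\infty\le\limsup_{q\to\infty}\frac1n\int\frac1q\log V_q(T^n_x)\,d\mu(x)\le\frac1n\int\log(2|T^n_x|_\alpha)\,d\mu(x).
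\]
The right side tends to $l_\alpha$ as $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MET}}

\subsubsection{The theorem along one trajectory}

The following deterministic statement plays the role of \cite[Proposition 3.4]{B}, but it applies at every gap rather than only the first. For products of operators, its conclusions are essentially those of Zaidan's one-sided sequential theorem \cite{Z}.

\begin{prop}\label{prop:main}
Let $(p_n)$ be as in Proposition \ref{prop:flag}, and suppose that $p_{n+1}\le C_np_n$ with $\chi(C_n)\le0$. Let $q\ge1$ satisfy $K_q>K_{q+1}$, and put
\[
F=\{v\in\Bc:\chi(p_n(v))\le K_{q+1}\}.
\]
Then $F$ is a closed subspace of codimension $q$, and
\begin{equation}\label{eq:slow}
\chi(\|p_n|_F\|)\le K_{q+1}.
\end{equation}
For every complement $E$ to $F$, with $\sigma_n(E)=\min\{p_n(u):u\in E,\ |u|=1\}$,
\begin{equation}\label{eq:fast}
\lim_{n\to\infty}\frac1n\log\det(p_n|E)=l_q\qquad\text{and}\qquad\liminf_{n\to\infty}\frac1n\log\sigma_n(E)\ge K_q .
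\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:MET}(2), given Proposition \ref{prop:main}]
In view of Lemma \ref{lem:limit}, only (a)--(c) remain. Fix $x\in\Gamma$. By \eqref{eq:tempered}, the seminorms $p_n=|T^n_x\,\cdot\,|$ satisfy the hypotheses of the proposition with $C_n=|T_{f^nx}|$. We have $F_{\lambda_1}(x)=\Bc$, because $\frac1n\log\|p_n\|\to\lambda_1$.

Given consecutive values $\lambda_i>\lambda_{i+1}$, take $q=m_1+\dots+m_i$. Then
\[
K_q=\lambda_i,\qquad K_{q+1}=\lambda_{i+1},\qquad F=F_{\lambda_{i+1}}(x),\qquad l_q=m_1\lambda_1+\dots+m_i\lambda_i ,
\]
so the proposition gives (a) and (c). A vector $v\notin F$ belongs to some complement of $F$, and so $\liminf_n\frac1n\log|T^n_xv|\ge\lambda_i$ by \eqref{eq:fast}. If also $v\in F_{\lambda_i}(x)$, the $\limsup$ is at most $\lambda_i$ by definition. This is (b).
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:main}}

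\begin{proof}
Take $e_j$ and $p_n^j$ from Proposition \ref{prop:flag}, and let $H=\langle e_1,\dots,e_q\rangle$. The numbers $K_1,\dots,K_q$ are finite, since they exceed $K_{q+1}$. The set $F$ is a linear subspace by the rules for $\chi$.

\smallskip\noindent{\bf Growth on $H$.}
By \eqref{eq:flag},
\begin{equation}\label{eq:volH}
\lim_{n\to\infty}\frac1n\log\vol_{p_n}(e_1,\dots,e_q)=l_q>-\infty .
\end{equation}
So $e_1,\dots,e_q$ are independent, and Lemma \ref{lem:det} gives the first half of \eqref{eq:fast} for $E=H$. The second half follows from Corollary \ref{cor:min}, which gives $\sigma_n(H)\gtrsim\det(p_n|H)/V_{q-1}(p_n)$. In particular, $H\cap F=\{0\}$.

\smallskip\noindent{\bf Back substitution.}
For $j=q,q-1,\dots,0$ we construct maps $w_j:B_1\to\Bc$ such that
\begin{equation}\label{eq:back}
v-w_j(v)\in H\quad\text{for all }v\in B_1,\qquad\chi\Big(\sup_{v\in B_1}p_n^j(w_j(v))\Big)\le K_{q+1}.
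\end{equation}
By \eqref{eq:flag} we may take $w_q(v)=v$. Suppose that $w_j$ is given, with $j\ge1$. Let $a_n$ be the supremum in \eqref{eq:back} and let $h_n=p_n^{j-1}(e_j)$, so that $\frac1n\log h_n\to K_j$. We consider only $n$ so large that $a_n<\infty$ and $h_n>0$.

Fix $v\in B_1$ and write $w=w_j(v)$. Since $p_n^j=p_n^{j-1}/\langle e_j\rangle$, there are $t_n\in\R$ with
\[
p_n^{j-1}(w-t_ne_j)\le a_n .
\]
The inequality $p_{n+1}\le C_np_n$ passes to quotient seminorms, so
\[
|t_{n+1}-t_n|\,h_{n+1}\le p_{n+1}^{j-1}(w-t_{n+1}e_j)+p_{n+1}^{j-1}(w-t_ne_j)\le a_{n+1}+C_na_n .
\]
The sequence $b_n=(a_{n+1}+C_na_n)/h_{n+1}$ does not depend on $v$, and $\chi(b_n)\le K_{q+1}-K_j<0$. Hence $t_n$ converges to some $t\in\R$, with $|t-t_n|\le\sum_{k\ge n}b_k$. Define $w_{j-1}(v)=w-te_j$. Then
\[
p_n^{j-1}(w_{j-1}(v))\le a_n+h_n\sum_{k\ge n}b_k .
\]
By \eqref{eq:tail}, the right side has $\chi\le K_{q+1}$. This is \eqref{eq:back} for $j-1$.

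\smallskip\noindent{\bf The subspace $F$.}
Since $p_n^0=p_n$, \eqref{eq:back} shows that $w_0(v)\in F$ for all $v\in B_1$. Hence $\Bc=H\oplus F$. If $v\in B_1\cap F$, then $v-w_0(v)\in H\cap F$, so $w_0(v)=v$. Thus \eqref{eq:back} also gives \eqref{eq:slow}. By continuity, $p_n(v)\le\|p_n|_F\|\,|v|$ on the closure of $F$, so \eqref{eq:slow} shows that $F$ is closed.

\smallskip\noindent{\bf Other complements.}
Any complement $E$ to $F$ is the graph $\{u+Lu:u\in H\}$ of a linear map $L:H\to F$, which is bounded because $\dim H<\infty$. For $u\in H$,
\[
p_n(Lu)\le\frac{\|p_n|_F\|\,|L|}{\sigma_n(H)}\,p_n(u),
\]
and the fraction tends to $0$ since $K_{q+1}<K_q$. So for large $n$ we have $\frac12p_n(u)\le p_n(u+Lu)\le2p_n(u)$ on $H$. Therefore \eqref{eq:volH} remains true with $e_j+Le_j$ in place of $e_j$. As before, Lemma \ref{lem:det} and Corollary \ref{cor:min} give \eqref{eq:fast} for $E$.
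\end{proof}

\begin{rmk}
Uniform growth away from $F$, as in \cite[Proposition 3.4]{B}, is immediate. Let $P$ be the projection onto $F$ along $H$, which is bounded because $F$ is closed and of finite codimension. If $v$ is at distance at least $\eta|v|$ from $F$, then $|v-Pv|\ge\eta|v|$, and so
\[
p_n(v)\ge\big(\eta\,\sigma_n(H)-|P|\,\|p_n|_F\|\big)\,|v| .
\]
For $\eta>0$, the factor in parentheses is at least $e^{nK_q-o(n)}$.
\end{rmk}

\appendix

\section{Measurability of the Slow Subspaces}

A map $\Phi$ into a metric space is uniformly measurable if and only if it is Borel measurable and has separable range. Indeed, these two properties hold for finite-valued measurable maps and pass to pointwise limits of sequences. Conversely, if $z_1,z_2,\dots$ is dense in the range, approximate $\Phi(y)$ by the first of $z_1,\dots,z_n$ that is nearest to it. It follows that a pointwise limit of a sequence of uniformly measurable maps is uniformly measurable.

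\begin{proof}[Proof of Theorem \ref{thm:MET}(3)]
The map $x\mapsto B_1\cap F_{\lambda_1}(x)=B_1$ is constant. So let $\lambda_i>\lambda_{i+1}$ be consecutive values, and fix a real number $\lambda$ strictly between them.

For $c>0$ put $S_c(A)=\{v\in B_1:|Av|\le c\}$. If $v\in S_c(A)$, then $cv/(c+|A-A'|)\in S_c(A')$. Hence $d_H(S_c(A),S_c(A'))\le|A-A'|/c$, and so
\[
x\mapsto S^n(x):=S_{e^{n\lambda}}(T^n_x)
\]
is uniformly measurable. It suffices to show that $S^n(x)\to B_1\cap F$ in $d_H$ for each $x\in\Gamma$, where $F=F_{\lambda_{i+1}}(x)$.

Let $p_n=|T^n_x\,\cdot\,|$, let $E$ be a complement to $F$, and let $P$ be the bounded projection onto $F$ along $E$. By \eqref{eq:slow}, $B_1\cap F\subset S^n(x)$ for large $n$. Conversely, if $v\in S^n(x)$, then
\[
|v-Pv|\le\frac{p_n(v-Pv)}{\sigma_n(E)}\le\frac{e^{n\lambda}+|P|\,\|p_n|_F\|}{\sigma_n(E)}=:\delta_n ,
\]
and $\delta_n\to0$ by \eqref{eq:slow} and \eqref{eq:fast}. The vector $Pv/(1+\delta_n)$ lies in $B_1\cap F$ and is within $2\delta_n$ of $v$. Thus $d_H(S^n(x),B_1\cap F)\le2\delta_n$ for large $n$.
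\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{The plank problem for symmetric bodies}, Invent. Math. \textbf{104} (1991), 535--543.

\bibitem{BGGS} G. Benettin, L. Galgani, A. Giorgilli and J.-M. Strelcyn, \emph{Lyapunov characteristic exponents for smooth dynamical systems and for Hamiltonian systems; a method for computing all of them. Part 1: Theory}, Meccanica \textbf{15} (1980), 9--20.

\bibitem{B} A. Blumenthal, \emph{A volume-based approach to the multiplicative ergodic theorem on Banach spaces}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 2377--2403. Numbering refers to arXiv:1502.06554.

\bibitem{BM} A. Blumenthal and I. D. Morris, \emph{Characterization of dominated splittings for operator cocycles acting on Banach spaces}, arXiv:1512.07602.

\bibitem{GQ} C. Gonz\'alez-Tokman and A. Quas, \emph{A concise proof of the multiplicative ergodic theorem on Banach spaces}, J. Mod. Dyn. \textbf{9} (2015), 237--255.

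\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Lee} G. Lee, \emph{Constructing the Oseledets decomposition with subspace growth estimates}, arXiv:2110.13226.

\bibitem{LL} Z. Lian and K. Lu, \emph{Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space}, Mem. Amer. Math. Soc. \textbf{206} (2010), no. 967.

\bibitem{M} R. Ma\~n\'e, \emph{Lyapounov exponents and stable manifolds for compact transformations}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 522--577.

\bibitem{MV} V. M\"uller and J. Vr\v{s}ovsk\'y, \emph{Orbits of linear operators tending to infinity}, Rocky Mountain J. Math. \textbf{39} (2009), 219--230.

\bibitem{N} F. Noethen, \emph{Well-separating common complements of a sequence of subspaces of the same codimension in a Hilbert space are generic}, arXiv:1906.08514.

\bibitem{O} V. I. Oseledets, \emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

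\bibitem{Ra} M. S. Raghunathan, \emph{A proof of Oseledec's multiplicative ergodic theorem}, Israel J. Math. \textbf{32} (1979), 356--362.

\bibitem{R1} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem{R2} D. Ruelle, \emph{Characteristic exponents and invariant manifolds in Hilbert space}, Ann. of Math. \textbf{115} (1982), 243--290.

\bibitem{T} P. Thieullen, \emph{Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 49--97.

\bibitem{V} M. Viana, \emph{Lectures on Lyapunov Exponents}, Cambridge Stud. Adv. Math. 145, Cambridge University Press, 2014.

\bibitem{W} P. Walters, \emph{A dynamical proof of the multiplicative ergodic theorem}, Trans. Amer. Math. Soc. \textbf{335} (1993), 245--257.

\bibitem{Z} A. Zaidan, \emph{Effective multiplicative ergodic theorems for Banach space cocycles}, arXiv:2610.31921 (2026).

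\end{thebibliography}

\end{document}
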